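\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem,algpseudocode}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\key}{\operatorname{key}}
\newcommand{\greedy}{\textnormal{\textsc{greedyMatch}}}
\newcommand{\update}{\textnormal{\textsc{update}}}

\title{Parallel Batch-Dynamic Maximal Matching\\ in One Pass per Batch}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof that a maximal matching of a hypergraph of rank $r$ can be maintained in parallel, under batches of edge insertions and deletions, with $O(r^3)$ expected amortized work per edge update against an oblivious adversary. For graphs this is constant work per update. Blelloch and Brady (2025) proved this with $O(\log^3 m)$ depth per batch whp, where $m$ is the largest number of edges present at one time. Our depth is $O(\log^2 m)$ whp.

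The algorithm has no levels, no edge ownership and no rounds of resettling. It handles a batch with one straight-line procedure that calls static random greedy matching twice. The amortized analysis is a counting argument plus one probabilistic fact: in random greedy matching, an edge $x$ is exactly as likely to eliminate an edge $y$ as $y$ is to eliminate $x$.
\end{abstract}

\section{Introduction}

We study how to keep a matching maximal while edges are inserted into and deleted from a graph or hypergraph. Against an oblivious adversary, Baswana, Gupta and Sen~\cite{BGS11} achieved $O(\log n)$ amortized time per update on $n$-vertex graphs, and Solomon~\cite{Sol16} reduced this to a constant. Assadi and Solomon~\cite{AS21} obtained $O(r^3)$ for hypergraphs of rank $r$. They also state an improvement to $O(r^2)$, whose proof is questioned in~\cite{BB25}.

In the parallel batch-dynamic setting, updates arrive in batches, and a whole batch should be processed in polylogarithmic depth. Ghaffari and Trygub~\cite{GT24} did this with $\mathrm{poly}(r,\log m)$ work per update. Blelloch and Brady (BB)~\cite{BB25} then removed the logarithms from the work, achieving $O(r^3)$ expected amortized work per update and $O(\log^3 m)$ depth per batch with high probability (whp). We reprove their theorem with a simpler algorithm and a shorter analysis, and save a logarithmic factor in the depth.

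\begin{theorem}\label{thm:main}
There is a randomized parallel algorithm that maintains a maximal matching of an initially empty hypergraph of rank at most $r$ under batches of edge insertions and deletions of arbitrary sizes. For every sequence of batches fixed in advance, with $N$ edge updates in total and at most $m$ edges present at any time, the expected total work is $O(r^3N)$, and each batch has depth $O(\log^2 m)$ whp.
\end{theorem}

The vertices of a maximal matching hit every edge, and they number at most $r$ times the minimum needed to do so. Reading vertices as sets and edges as elements, as in~\cite{AS21,BB25}, gives the following.

\begin{corollary}
If every element lies in at most $r$ sets, an $r$-approximate set cover can be maintained under batches of element insertions and deletions within the bounds of Theorem~\ref{thm:main}.
\end{corollary}

Apart from standard parallel primitives, the only result we import is the bound on the number of rounds of static random greedy (Theorem~\ref{thm:FN}). BB import the same result, and we use it only for the depth.

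\subsection{Relationship to Prior Algorithms}

The underlying plan comes from~\cite{BGS11,Sol16,AS21}. A match drawn from a large random sample is hard for the adversary to hit, so it can afford an expensive repair, and new matches may displace old ones whose samples are much smaller.

Our algorithm is closest to that of BB, which to our knowledge gives the only earlier proof of their theorem. From it we take the use of random greedy matching as the sampler, and its parallel implementation. We also follow BB in setting sampled edges aside while their match lives, in indexing the other edges at each vertex by the sample size of their heaviest neighboring match, and in the aggregate $r^2$ count of displaced matches. We prove all of this where we use it. Three changes make the proof short.

\paragraph{One scan and one test.}
BB place matches on levels and give each edge an owner. They classify each removed match as light or heavy, and separately check whether each new match has become bloated. We treat the creation and the removal of a match alike: either event triggers the same scan of nearby edges. A single test on the total size of the scan decides whether to resample.

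\paragraph{No loop.}
Resampling displaces matches, which may call for more resampling, so BB iterate up to $O(\log m)$ times per batch. But resampling is needed only to pay for a large scan, and not to restore maximality. We therefore repair the matching at once and leave the resampling to the next batch. This also saves the factor in the depth.

\paragraph{No prices.}
BB bound the expected payment of each deletion, conditioned on its being early, by partitioning the permutations into equivalence classes. They then carry this payment scheme through the dynamic algorithm. We bound one expectation at the moment of sampling, and the rest is deterministic counting. The symmetry we use is of the kind familiar from the analysis of random pivoting by Ailon, Charikar and Newman~\cite{ACN08}.

\medskip
Recently Blelloch et al.~\cite{BBD26} also replaced a cascade by one static computation per batch, for low out-degree orientation. This gives maximal matching with $O(\log^2 n)$ depth, but with $O(c+\log n)$ expected amortized work per update on graphs of arboricity $c$.

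\section{Preliminaries}

\paragraph{Hypergraph matching.}
An edge is a nonempty set of at most $r$ vertices. Two edges \emph{meet} if they share a vertex; in particular, an edge meets itself. A \emph{matching} is a set of pairwise disjoint edges. An edge is \emph{free} if it meets no edge of the matching, and the matching is \emph{maximal} if no edge is free. We repeatedly use the fact that an edge meets at most $r$ edges of any matching.

\paragraph{Parallel model.}
We use the work-depth model of~\cite{BB25}, in which a thread may fork any number of children and concurrent writes are allowed. A bound holds \emph{whp} if, for each constant $c$, it holds with probability at least $1-m^{-c}$, the hidden constant depending on $c$. We assume $r\le m$, so that all our arrays have size polynomial in $m$.\footnote{This loses nothing. Until the number of edges first exceeds $r$, the budget of $O(r^3)$ per update pays for brute force. Compare each new edge with all others, vertex by vertex, in constant depth. After each batch, recompute the matching by running the rounds of Theorem~\ref{thm:FN} on the resulting intersection matrix, which takes at most $r$ rounds of $O(r^2)$ work. When the number of edges first exceeds $r$, insert them all into our structure as one batch.}

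\paragraph{Dynamic model.}
The bound $r$ is known. The adversary is oblivious: it fixes the sequence of nonempty batches before the algorithm makes any random choice. Edges have identifiers that can be hashed and compared in constant time. An edge that is deleted and later reinserted counts as a new edge. Between batches, one may list the matching or ask for the matched edge at a vertex.

\paragraph{Standard algorithms.}
We use prefix sums and filtering~\cite{Ble90}, random permutations and resizable hash dictionaries with batch operations~\cite{GMV91}, and semisorting~\cite{GSSB15}. Semisorting groups items by key, so it also removes duplicates and routes a batch of updates to many dictionaries or counters at once. Each primitive takes expected work linear in the number of items it processes or lists (amortized, for dictionaries), and $O(\log m)$ depth whp.

\section{Random Greedy Matching}

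Figure~\ref{fig:greedy} defines the static procedure $\greedy$. It returns a maximal matching of its input $X$, and with each matched edge $g$ a \emph{sample} $S(g)$. The sample contains $g$, all its edges meet $g$, and the samples partition $X$.

\begin{figure}[ht]
\hrule\smallskip
$\greedy(X)$:
\begin{algorithmic}[1]
\State order $X$ uniformly at random; \ $U\gets X$; \ $A\gets\emptyset$
\While{$U\neq\emptyset$}
  \State $g\gets$ the first edge of $U$; \ add $g$ to $A$
  \State $S(g)\gets\{x\in U: x\text{ meets }g\}$; \ $U\gets U\setminus S(g)$
\EndWhile
\State \Return $A$ and its samples
\end{algorithmic}
\smallskip\hrule
\caption{Random greedy matching, described sequentially.}
\label{fig:greedy}
\end{figure}

To run it in parallel we use the following result.

\begin{theorem}[{Fischer and Noever~\cite[Theorem 1.1]{FN20}}]\label{thm:FN}
Order the nodes of an $m$-node graph uniformly at random. In each round, select every remaining node that precedes all its remaining neighbors, and remove the selected nodes and their neighbors. Then no node remains after $O(\log m)$ rounds whp.
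\end{theorem}

These rounds select the same nodes as sequential greedy does in the same order~\cite{BFS12}. The earlier $O(\log^2 m)$ bound on their number~\cite{BFS12} would already give the depth $O(\log^3 m)$ of BB's theorem. The implementation below is essentially that of BB.

\begin{lemma}\label{lem:static}
For $|X|\le m$, $\greedy(X)$ can be computed in $O(r|X|)$ expected work and $O(\log^2 m)$ depth whp.
\end{lemma}

\begin{proof}
Run the rounds of Theorem~\ref{thm:FN} on the graph whose nodes are the edges of $X$, adjacent when they meet. Padding this graph with isolated nodes shows that there are $O(\log m)$ rounds whp. We do not build the graph.

Instead, for each vertex $v$, sort the $d$ edges containing $v$ into an array by their random positions. To do so, cut the positions into $d$ nearly equal intervals. Two edges share an interval with probability at most $1/d$, so comparing all pairs within each interval takes $O(d)$ expected work. Call the first remaining edge of the array the \emph{head} of $v$. Each edge $x$ counts the vertices of which it is the head, and is selected when this count reaches $|x|$.

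A round finds the edges to remove by reading the arrays at the vertices of the selected edges. Selected edges are disjoint, so each array is read in this way at most once overall. The round then advances each removed head. It tests windows of $1,2,4,\dots$ entries, each in constant depth, until one contains a remaining edge or the array ends, and it filters that window. The work is proportional to the distance advanced. Finally it increments the counts of the new heads, which identifies the next selected edges. A round has $O(\log m)$ depth whp, and the expected work of all rounds is linear in the total length of the arrays, which is at most $r|X|$.

After the last round, put each edge in the sample of the earliest matched edge that it meets. This takes $O(r)$ work per edge.
\end{proof}

\subsection{Symmetry of the Samples}

Whatever the order of future deletions, in expectation at least half of all edges are deleted no later than the edge whose sample they join.

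\begin{lemma}\label{lem:sym}
Fix any function $\tau:X\to\mathbb{R}\cup\{\infty\}$. Let $A=\greedy(X)$, and for $g\in A$ let $P(g)=\{x\in S(g):\tau(x)\le\tau(g)\}$. Then $\E\sum_{g\in A}|P(g)|\ge |X|/2$.
\end{lemma}

\begin{proof}
Let $p(x,y)$ be the probability that $y\in A$ and $x\in S(y)$. It is zero unless $x$ and $y$ meet. Given the earlier iterations, iteration $i$ picks a uniformly random edge of the current set $U_i$. So if $x$ and $y$ meet, then
\[
p(x,y)=\E\sum_{i\,:\,x,y\in U_i}\frac1{|U_i|}=p(y,x).
\]
The samples partition $X$, so $p$ sums to $|X|$ over all ordered pairs. By symmetry, the pairs with $\tau(x)\le\tau(y)$ contribute at least half of this sum, and their contribution is $\E\sum_{g\in A}|P(g)|$.
\end{proof}

\section{Algorithm}

We maintain a set $M$ of \emph{matches}. A match $g$ is a matched edge together with a sample $S(g)$ and a \emph{weight} $w(g)$, both fixed when the match is created. Matching the same edge again creates a different match. There are two kinds:
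\begin{itemize}[itemsep=0pt]
\item a \emph{sampled match} keeps its sample from $\greedy$ and has $w(g)=|S(g)|$;
\item a \emph{filler} has $S(g)=\emptyset$ and $w(g)=1$.
\end{itemize}
For a set $C$ of matches, $w(C)$ is their total weight. An edge of the current hypergraph is \emph{pinned} if it lies in the sample of a match in $M$, and \emph{loose} otherwise. Samples will be drawn only from loose edges, so the samples of the matches in $M$ are always disjoint.

Each loose edge $x$ stores an integer $\key(x)$, and is filed in the \emph{bucket} $B(v,\key(x))$ for every $v\in x$. We also keep a set $X$, the \emph{pool}, of edges waiting to be sampled.

\begin{definition}\label{def:valid}
The structure is \emph{valid} if:
\begin{enumerate}[label=(\roman*),itemsep=0pt]
\item $M$ is a maximal matching.
\item The buckets hold exactly the loose edges, and the key of each is the largest weight of a match in $M$ that meets it.
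\item The edges of $X$ are loose. For every matching $A\subseteq X$, the matches in $M$ that meet an edge of $A$ have total weight at most $|X|/4$.
\end{enumerate}
\end{definition}

We store $M$ and each nonempty bucket as a dictionary, and locate buckets through a dictionary on pairs $(v,k)$. One more dictionary maps each covered vertex to its match, which supports the queries. Samples are arrays in which deleted edges are merely flagged. Initially everything is empty, and hence valid.

Figure~\ref{fig:update} gives the whole algorithm. It samples the pool and applies the batch. Then it scans the edges that the changed matches could affect, and repairs the matching and the keys. If the scan is too large for the changed matches to pay for, it becomes the next pool. Following BB, we call the matches in $R$ \emph{stolen}.

\begin{figure}[ht]
\hrule\smallskip
$\update(I,D)$: \hfill\emph{insert the edges $I$ and delete the edges $D$}
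\begin{algorithmic}[1]
\State $A\gets\greedy(X)$, as sampled matches; \ take $X$ out of the buckets \label{l:sample}
\State $R\gets\{g\in M: g\text{ meets a match in }A\}$; \ $M\gets(M\setminus R)\cup A$ \label{l:steal}
\State add $I$ to the hypergraph; \ remove $D$ from the hypergraph and the buckets \label{l:apply}
\State $Q\gets\{g\in M:\text{the edge of }g\text{ is in }D\}$; \ $M\gets M\setminus Q$ \label{l:delete}
\State $C\gets A\cup R\cup Q$; \ $Y\gets\bigcup_{g\in C}\ \bigcup_{v\in g}\ \bigcup_{k=1}^{w(g)}B(v,k)$ \label{l:scan}
\State $Z\gets I\cup\{x\in S(g): g\in R\cup Q,\ x\text{ not deleted}\}$ \label{l:release}
\State add $\greedy(\{x\in Y\cup Z: x\text{ is free}\})$ to $M$, as fillers \label{l:fill}
\State compute the key of each edge of $Y\cup Z$ as in (ii), and file it under that key \label{l:key}
\State \textbf{if} $|Y|\ge 4r^2\,w(C)$ \textbf{then} $X\gets Y$ \textbf{else} $X\gets\emptyset$ \label{l:test}
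\end{algorithmic}
\smallskip\hrule
\caption{Processing one batch. Each line is a parallel operation on sets.}
\label{fig:update}
\end{figure}

\begin{lemma}\label{lem:valid}
$\update$ preserves validity.
\end{lemma}

\begin{proof}
The set $M$ remains a matching, because line~\ref{l:steal} removes all conflicts with $A$ and line~\ref{l:fill} adds only disjoint free edges. From line~\ref{l:release} on, the loose edges are those of $Z$ and those left in the buckets, which include $Y$. Adding fillers does not change this, since fillers pin nothing.

\emph{Conditions (i) and (ii).} A pinned edge meets the match that pins it. The edges of $Y\cup Z$ are handled by lines~\ref{l:fill} and~\ref{l:key}. Any other edge $x$ is still filed under its old key $k$, which is the weight of a heaviest old match $h$ meeting $x$. Since $x\notin Y$, every match in $C$ that meets $x$ has weight less than $k$. Hence $h\notin C$, so $h$ is still in $M$. Also, no new match meeting $x$ is heavier than $h$, since it is either in $C$ or a filler. So $x$ is not free and its key is still correct.

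\emph{Condition (iii).} We may assume that $X=Y$ and $|Y|\ge4r^2w(C)$. For $x\in Y$, let $\mu(x)$ be the total weight of the matches in $C$ that meet $x$. By line~\ref{l:scan}, the old key of $x$ is at most $\mu(x)$, and in particular $\mu(x)\ge1$. A match now meeting $x$ is an old match, a member of $C$, or a filler. In each case its weight is at most $\mu(x)$.

Now let $A'\subseteq Y$ be a matching. Each $x\in A'$ meets at most $r$ matches in $M$, and each match in $C$ meets at most $r$ edges of $A'$. So the matches in $M$ that meet an edge of $A'$ have total weight at most
\[
r\sum_{x\in A'}\mu(x)\ \le\ r^2\,w(C)\ \le\ |Y|/4. \qedhere
\]
\end{proof}

\section{Analysis}

Fix a sequence of $T$ batches with $N$ edge updates in total. A subscript $t$ refers to batch $t$, and $X_t$ is the pool at its start. Let
\[
W=\sum_{t=1}^T w(A_t)=\sum_{t=1}^T|X_t|
\]
be the total weight of all sampled matches ever created. The two sums agree because the samples of $A_t$ partition $X_t$. Condition~(iii) gives $w(R_t)\le|X_t|/4$, so in every run
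\begin{equation}\label{eq:stolen}
\sum_t w(R_t)\le W/4 .
\end{equation}
We first charge the work to $W$ and $N$, and then charge $W$ to $N$.

\subsection{Work: Charging to Sampled Weight}

\begin{lemma}\label{lem:work}
The expected total work is $O(r^3(N+\E W))$.
\end{lemma}

\begin{proof}
Consider one batch. Line~\ref{l:scan} looks up at most $r\,w(C)$ buckets. Since $C$ is contained in the union of two matchings, the old $M$ and $A$, it reads each bucket at most twice. It therefore lists at most $2r|Y|$ edges, counting repetitions. Line~\ref{l:release} reads at most $w(C)$ sample entries. By Lemma~\ref{lem:static}, everything else takes $O(r)$ expected amortized work per member of $X$, $I$, $D$, $C$, $Y$ and $Z$. Here $|X|\le w(C)$, $|C|\le w(C)$ and $|Z|\le|I|+w(C)$. So the expected total work is at most a constant times the expectation of
\begin{equation}\label{eq:cost}
r\Bigl(N+\sum_t w(C_t)+\sum_t|Y_t|\Bigr).
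\end{equation}

The sampled matches in the sets $Q_t$ have total weight at most $W$. The fillers in them have total weight at most $N$, since each is removed by its own deletion. With~\eqref{eq:stolen}, this gives
\[
\sum_t w(C_t)\le\sum_t\bigl(w(A_t)+w(R_t)+w(Q_t)\bigr)\le W+W/4+(W+N)\le3W+N .
\]
By line~\ref{l:test}, $|Y_t|\le4r^2w(C_t)+|X_{t+1}|$. The pool left after the last batch has at most $N$ edges, so
\[
\sum_t|Y_t|\le4r^2(3W+N)+W+N .
\]
Hence~\eqref{eq:cost} is $O(r^3(W+N))$.
\end{proof}

\subsection{Sampled Weight: Charging to Updates}

\begin{lemma}\label{lem:weight}
$\E W\le4N$.
\end{lemma}

\begin{proof}
Let $\tau(x)$ be the index of the batch that deletes the edge $x$, or $\infty$ if there is none. The adversary is oblivious, so $\tau$ is a fixed function. For each sampled match $g$ let $P(g)=\{x\in S(g):\tau(x)\le\tau(g)\}$. Conditioned on everything before batch $t$, the pool $X_t$ is fixed and its random order is fresh. Applying Lemma~\ref{lem:sym} to each batch and summing gives
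\[
\E\sum_g|P(g)|\ \ge\ \tfrac12\,\E W ,
\]
where $g$ ranges over all sampled matches ever created.

We now bound the same sum from above in every run. Since $|P(g)|\le w(g)$, the matches that are eventually stolen contribute at most $W/4$, by~\eqref{eq:stolen}. A match $g$ that is never stolen stays in $M$ until its own edge is deleted, or to the end. So every $x\in P(g)$ stays pinned for as long as it exists, and $S(g)$ is the last sample that $x$ ever joins. The sets $P(g)$ of the matches that are never stolen are therefore disjoint, and they contribute at most $N$.

Thus $\frac12\E W\le N+\frac14\E W$. Since $W\le mT$ is bounded, we can rearrange to get $\E W\le 4N$.
\end{proof}

\subsection{Overall Cost Bounds}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:valid}, the matching is maximal after every batch. By Lemmas~\ref{lem:work} and~\ref{lem:weight}, the expected total work is $O(r^3N)$. A batch consists of two calls to $\greedy$, each on at most $m$ edges, and a constant number of parallel steps built from the standard primitives. By Lemma~\ref{lem:static}, its depth is $O(\log^2m)$ whp.
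\end{proof}

\section{Conclusion}

One scan and two static matchings per batch suffice to maintain a maximal matching with $O(r^3)$ expected amortized work per update. The depth of a batch is then that of the static algorithm.

We do not settle BB's question of whether $O(r^2)$ work is possible. One factor of $r$ in our bound is the cost of handling an edge. The other two both come from the last display in the proof of Lemma~\ref{lem:valid}, so that inequality is the natural place to seek an improvement.

\begin{thebibliography}{99}

\bibitem{ACN08}
N.~Ailon, M.~Charikar and A.~Newman.
Aggregating inconsistent information: ranking and clustering.
\emph{Journal of the ACM} 55(5), 2008.

\bibitem{AS21}
S.~Assadi and S.~Solomon.
Fully dynamic set cover via hypergraph maximal matching: an optimal approximation through a local approach.
In \emph{ESA}, 2021. arXiv:2105.06889.

\bibitem{BGS11}
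S.~Baswana, M.~Gupta and S.~Sen.
Fully dynamic maximal matching in $O(\log n)$ update time.
In \emph{FOCS}, 2011. Corrected version: arXiv:1103.1109.

\bibitem{Ble90}
G.~E. Blelloch.
Prefix sums and their applications.
Technical Report CMU-CS-90-190, Carnegie Mellon University, 1990.

\bibitem{BB25}
G.~E. Blelloch and A.~C. Brady.
Parallel batch-dynamic maximal matching with constant work per update.
In \emph{SPAA}, 2025. arXiv:2503.09908.

\bibitem{BBD26}
G.~E. Blelloch, A.~C. Brady, L.~Dhulipala, J.~T. Fineman, K.~N. Gowda and C.~Hutton.
Faster parallel batch-dynamic algorithms for low out-degree orientation.
arXiv:2602.17811, 2026.

\bibitem{BFS12}
G.~E. Blelloch, J.~T. Fineman and J.~Shun.
Greedy sequential maximal independent set and matching are parallel on average.
In \emph{SPAA}, 2012. arXiv:1202.3205.

\bibitem{FN20}
M.~Fischer and A.~Noever.
Tight analysis of parallel randomized greedy MIS.
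\emph{ACM Transactions on Algorithms} 16(1), 2020. arXiv:1707.05124.

\bibitem{GT24}
M.~Ghaffari and A.~Trygub.
Parallel dynamic maximal matching.
In \emph{SPAA}, 2024. arXiv:2409.15476.

\bibitem{GMV91}
J.~Gil, Y.~Matias and U.~Vishkin.
Towards a theory of nearly constant time parallel algorithms.
In \emph{FOCS}, 1991.

\bibitem{GSSB15}
Y.~Gu, J.~Shun, Y.~Sun and G.~E. Blelloch.
A top-down parallel semisort.
In \emph{SPAA}, 2015.

\bibitem{Sol16}
S.~Solomon.
Fully dynamic maximal matching in constant update time.
In \emph{FOCS}, 2016. arXiv:1604.08491.

\end{thebibliography}

\end{document}
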